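\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\CFF}{\textup{(CFF)}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\title[Continued fractions over real number fields]{Periodicity and finiteness of continued fractions over real number fields of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mas\'akov\'a, V\'avra and Veneziano proved a theorem of Lagrange type for continued fractions whose partial quotients are integers of a real quadratic field dominating their conjugates. We extend it to every real number field, after removing finitely many integers of the field, and we determine the periodic tails: in degree at least three they are totally real Pisot units. The same method shows that for the smallest Pisot number $\beta$ every element of the cubic field $\Q(\beta)$ has a finite $\beta$-continued fraction. We also prove, without Mercat's conjecture, that the only quadratic Pisot numbers with this finiteness property are $\frac12(1+\sqrt5)$ and $1+\sqrt2$. More generally, we decide the property for all quadratic integers apart from three numbers and two explicit families.
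\end{abstract}

\maketitle

\section{Introduction}

Regular continued fractions terminate exactly on $\Q$, and Rosen~\cite{Ros} asked for expansions which do the same for a larger number field. One candidate is the $\beta$-continued fraction, whose partial quotients are the integers of the numeration system with base $\beta$. Following~\cite{MVV}, an algebraic integer $\beta>1$ is said to have property \CFF{} if this expansion terminates on all of $\Q(\beta)$. Bernat~\cite{Ber} established \CFF{} for the golden ratio $\varphi$ and asked about the other quadratic Pisot numbers.

Mas\'akov\'a, V\'avra and Veneziano approached the question through a general periodicity theorem, which is the main result of their paper~\cite[Theorem 3.1]{MVV}. Let $K$ be a real quadratic field, and suppose that $a_n\in\OK$ satisfy $a_n\ge1$ and $|a_n'|\le a_n$, where the prime denotes conjugation. If $[a_0,a_1,\dots]\in K$, then $(a_n)$ is eventually periodic. They deduced \CFF{} for the four numbers
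\begin{equation}\label{eq:four}
\varphi,\qquad 1+\sqrt2,\qquad \frac{1+\sqrt{13}}2,\qquad \frac{1+\sqrt{17}}2 .
\end{equation}
They also showed that no other quadratic Perron number has \CFF{}, provided that every real quadratic field contains a periodic continued fraction with partial quotients $1$ and $2$. This is a conjecture of Mercat~\cite{Mer}. Fields of higher degree were left open.

\medskip

Our main result, Theorem~\ref{t:main}, carries the periodicity theorem to real number fields of any degree $d$. The condition $|a'|\le a$ is the case $d=2$ of
\begin{equation}\label{eq:dom}
\sum_{\sigma\ne\id}\operatorname{arsinh}\frac{|\sigma a|}2\ \le\ \operatorname{arsinh}\frac a2 ,
\end{equation}
where $\sigma$ runs over the embeddings of $K$ in $\C$. For $d\ge3$ we show that a continued fraction with value in $K$, whose partial quotients satisfy~\eqref{eq:dom} and avoid a finite set $\cE_K$, is eventually constant and has a Pisot unit as its tail. Proposition~\ref{p:sharp} shows that~\eqref{eq:dom} is sharp. We do not know whether the set $\cE_K$ can be dispensed with.

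As in~\cite{MVV}, we bound the heights of the complete quotients and apply Northcott's theorem. In degree two one can compare the denominators of the convergents with their conjugates term by term. In higher degree a single denominator has to outweigh the product of all its conjugates, so we compare instead the growth that each of them loses when the partial quotient changes. This also gives \CFF{} for the real root of $X^3-X-1$ (Theorem~\ref{t:plastic}). To our knowledge the property had not been proved for any base of degree greater than two.

\medskip

We then return to quadratic bases. Theorem~\ref{t:quad} removes Mercat's conjecture from the classification in~\cite{MVV}, except for the numbers $\frac12(1+\sqrt{n^2\pm8})$ of class number one. It also settles 17 of the 20 small bases which were left open there even under the conjecture. In particular Bernat's question has a complete answer (Corollary~\ref{c:pisot}).

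Mercat's conjecture itself remains open; see~\cite{KKOS}. Zhang~\cite{Zha}, building on Shkredov~\cite{Shk}, has announced Zaremba's conjecture with a large unspecified constant. By~\cite{Mer} this excludes \CFF{} for all sufficiently large quadratic bases, but it does not say for which ones, and we do not use it. In another direction, Wang and Deng~\cite{WD} have studied periodic expansions of quartic numbers over quadratic fields.

\section{Preliminaries}

\subsection{Continued fractions}
A continued fraction $\xi=[a_0,a_1,\dots]$ with real $a_n\ge1$ converges, and its complete quotients satisfy $\xi_n=a_n+1/\xi_{n+1}$. For $x\ge0$ put
\[
E(x)=\begin{pmatrix}x&1\\1&0\end{pmatrix},\qquad \lambda(x)=\frac{x+\sqrt{x^2+4}}2 .
\]
Thus $\lambda(x)=x+1/\lambda(x)$ and $\lambda(2\sinh s)=e^s$. The continuant $\cK(c_1,\dots,c_r)$ is the upper left entry of $E(c_1)\cdots E(c_r)$.

For $a,b>0$ let $\rho(a,b)=\lambda(\sqrt{ab})^2$. This is the spectral radius $\rho$ of $E(a)E(b)$, and
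\begin{equation}\label{eq:rho}
\rho+\rho^{-1}=ab+2,\qquad \rho-1=\sqrt{\rho ab}.
\end{equation}
Let $M(x)$ be the positive definite square root of $E(x)^2$. It commutes with $E(x)$, its eigenvalues are $\lambda(x)^{\pm1}$, and $(1,1/\lambda(x))$ is an eigenvector for the larger one. We write $r(x,y)$ for the spectral radius of $M(x)M(y)$. Then $r(x,y)=r(y,x)\le\lambda(x)\lambda(y)$, and
\begin{equation}\label{eq:r}
w^{\mathsf T}M(y)w\le r(x,y)\,w^{\mathsf T}M(x)^{-1}w\qquad(w\in\R^2).
\end{equation}

\subsection{Heights and diophantine approximation}
Let $K\subset\R$ be a number field of degree $d$, with norm $N$ and trace $\Tr$. For non-zero $u,v\in\OK$, the absolute Weil height of $u/v$ is given by
\begin{equation}\label{eq:height}
H(u/v)^d=\frac1{N(u\OK+v\OK)}\prod_\sigma\max(|\sigma u|,|\sigma v|).
\end{equation}
We have $H\ge1$, and by Northcott's theorem $K$ has only finitely many elements of bounded height. The following two theorems serve only to prove that $\cE_K$ is finite.

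\smallskip
\emph{The Subspace Theorem} (see~\cite[Chapter 7]{BG}). Let $L_1,\dots,L_r$ be linearly independent linear forms in $r$ variables with algebraic coefficients, and let $\eta>0$. The non-zero points $x\in\Z^r$ with $\prod|L_i(x)|\le\|x\|^{-\eta}$ lie in finitely many proper subspaces of $\Q^r$.

\smallskip
\emph{Sums of $S$-units} (Evertse~\cite{Eve}). Let $\Gamma\subset\C^*$ be a finitely generated group of algebraic numbers, $r\ge1$ and $\eta>0$. There is $c>0$ such that
\begin{equation}\label{eq:evertse}
|\gamma_1+\dots+\gamma_r|\ge c\,\max_i|\gamma_i|\,\bigl(\max_i H(\gamma_i)\bigr)^{-\eta}
\end{equation}
whenever $\gamma_i\in\Gamma$ and no non-empty subsum vanishes.

\section{Continued Fractions over Real Number Fields}

In this section $K\subset\R$ has degree $d\ge3$. For positive $a\in\OK$ put
\[
\Pi(a)=\prod_{\sigma\ne\id}\lambda(|\sigma a|),\qquad \eps(a)=\log\frac{\lambda(a)}{\Pi(a)} .
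\]
We call $a$ \emph{dominant} if $\eps(a)\ge0$, which is condition~\eqref{eq:dom}. In that case $|\sigma a|<a$ for all $\sigma\neq\id$, and hence $a>1$.

\begin{thm}\label{t:main}
Let $K$ be a real number field of degree $d\ge3$. There is a finite set $\cE_K\subset\OK$ with the following property. Let $\xi=[a_0,a_1,\dots]$ be an infinite continued fraction whose partial quotients are dominant and lie outside $\cE_K$, and assume that $\xi\in K$. Then $K$ is totally real, and there is a Pisot unit $u$ generating $K$ such that $a_n=u-u^{-1}$ for all large $n$.

Moreover $H(\xi_n)\le\sqrt3\,H(\xi)$ for all $n$, and the number of indices $n$ with $a_n\ne a_{n+1}$ is at most $2\,\#\{x\in K: H(x)\le\sqrt3\,H(\xi)\}$.

Conversely, if $u$ is a Pisot unit generating a totally real field $K$, then $a=u-u^{-1}$ is dominant and $u=[a,a,a,\dots]$.
\end{thm}

The set $\cE_K$ is defined by explicit inequalities. Put
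\[
F(x)=\frac{(x^2+4)^{3/2}}{x},\qquad \Sigma(a)=\sum_{\sigma\ne\id}F(|\sigma a|).
\]
Then $\cE_K$ consists of the dominant $a$ for which
\begin{equation}\label{eq:exc}
\Pi(a)>a\qquad\text{and}\qquad \eps(a)+\frac1{\Sigma(a)}\le\frac1{a^2}.
\end{equation}

The first step is a height estimate which does not require dominance. For positive $a,b\in\OK$ let
\begin{equation}\label{eq:theta}
\Theta(a,b)=\frac1{\rho(a,b)}\prod_{\sigma\ne\id}r(|\sigma a|,|\sigma b|)\ \le\ \frac{\Pi(a)\Pi(b)}{\rho(a,b)} .
\end{equation}

\begin{lem}\label{l:height}
Let $\xi=[a_0,a_1,\dots]\in K$ be an infinite continued fraction with $a_n\in\OK$ and $a_n\ge1$. Then for all $n\ge0$
\[
H(\xi_{n+1})^{2d}\le 2^d\,\frac{\Pi(a_0)}{a_0}\,\frac{\Pi(a_n)}{a_n}\,H(\xi)^{2d}\prod_{i=0}^{n-1}\Theta(a_i,a_{i+1}).
\]
\end{lem}

\begin{proof}
Write $\xi=u_0/u_1$ with positive $u_0,u_1\in\OK$, and set $u_{n+2}=u_n-a_nu_{n+1}$. Then $\xi_n=u_n/u_{n+1}$, the $u_n$ are positive and decreasing, and the ideal $(u_n,u_{n+1})$ does not depend on $n$.

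Put $R_n=u_{n+1}(u_n+u_{n+2})$ and $\rho_n=\rho(a_n,a_{n+1})$. We have
\[
R_n=a_nu_{n+1}^2+2u_{n+1}u_{n+2},\qquad R_{n+1}=2u_{n+1}u_{n+2}-a_{n+1}u_{n+2}^2,
\]
so~\eqref{eq:rho} gives
\[
R_n-\rho_nR_{n+1}=\bigl(\sqrt{a_n}\,u_{n+1}-\sqrt{\rho_na_{n+1}}\,u_{n+2}\bigr)^2\ge0 .
\]
Since $R_n\ge a_nu_{n+1}^2$ and $R_0\le2u_0^2/a_0$, it follows that
\begin{equation}\label{eq:real}
u_{n+1}^2\le\frac{2u_0^2}{a_0a_n\,\rho_0\cdots\rho_{n-1}} .
\end{equation}

Now fix $\sigma\ne\id$ and let $x_n=|\sigma a_n|$. Define column vectors by $w_0=(|\sigma u_1|,|\sigma u_0|)$ and $w_{n+1}=E(x_n)w_n$. By induction, $w_n$ bounds $(|\sigma u_{n+1}|,|\sigma u_n|)$ in each coordinate. Put
\[
Q_n=w_n^{\mathsf T}M(x_n)w_n=w_{n+1}^{\mathsf T}M(x_n)^{-1}w_{n+1}.
\]
By~\eqref{eq:r} we have $Q_{n+1}\le r(x_n,x_{n+1})Q_n$. For the euclidean norm, $\|w_{n+1}\|^2\le\lambda(x_n)Q_n$ and $Q_0\le\lambda(x_0)\|w_0\|^2$. Hence
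\[
\max(|\sigma u_{n+1}|,|\sigma u_{n+2}|)^2\le2\lambda(x_0)\lambda(x_n)\max(|\sigma u_0|,|\sigma u_1|)^2\prod_{i<n}r(x_i,x_{i+1}).
\]
Multiply these $d-1$ inequalities by~\eqref{eq:real} and use~\eqref{eq:height}.
\end{proof}

Next we show that a change of partial quotient costs the conjugates more than it costs the real embedding.

\begin{prop}\label{p:pair}
Let $a\le b$ be dominant, with $a\notin\cE_K$. Then $\Theta(a,b)=\Theta(b,a)\le1$, and the inequality is strict if $a<b$.
\end{prop}

\begin{proof}
If $a=b$, use~\eqref{eq:theta} and $\rho(a,a)=\lambda(a)^2$. Let $a<b$. If $\Pi(a)\le a$, then
\[
\Pi(a)\Pi(b)\le a\lambda(b)=ab+\frac a{\lambda(b)}<ab+1<\rho(a,b).
\]
We may therefore assume that $\eps(a)+1/\Sigma(a)>a^{-2}$. Write $a=2\sinh S$, $b=2\sinh T$ and $\rho(a,b)=e^U$, and put $\delta=T-S>0$ and $\eta=1-e^{-\delta}$.

By~\eqref{eq:rho}, $2\cosh(S+T)-2\cosh U=2\cosh\delta-2=e^\delta\eta^2$. Also $2\sinh U\ge ab\ge a^2e^\delta$. The convexity of $\cosh$ now gives
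\begin{equation}\label{eq:lossreal}
S+T-U\le\eta^2/a^2 .
\end{equation}

For $\sigma\ne\id$ write $x=|\sigma a|=2\sinh s_\sigma$, $y=|\sigma b|=2\sinh t_\sigma$ and $r(x,y)=e^{v_\sigma}$, and put $\eta_\sigma=\max(0,1-e^{s_\sigma-t_\sigma})$. We claim that
\begin{equation}\label{eq:lossconj}
s_\sigma+t_\sigma-v_\sigma\ge\eta_\sigma^2/F(x).
\end{equation}
The left side is non-negative, so we may assume $t_\sigma>s_\sigma$. We drop the index from $s,t,v$. The angle $\vartheta$ between the leading eigenvectors of $M(x)$ and $M(y)$ satisfies
\[
\sin^2\vartheta=\frac{(e^{-s}-e^{-t})^2}{(1+e^{-2s})(1+e^{-2t})}\ge\frac{\eta_\sigma^2}{x^2+4}.
\]
The trace of $M(x)M(y)$ is
\[
2\cosh v=2\cosh(s+t)\cos^2\vartheta+2\cosh(s-t)\sin^2\vartheta=2\cosh(s+t)-xy\sin^2\vartheta .
\]
By convexity again,
\[
s+t-v\ge\frac{xy\sin^2\vartheta}{2\sinh(s+t)}=\frac{2\sin^2\vartheta}{\coth s+\coth t}\ge\frac{x}{\sqrt{x^2+4}}\,\sin^2\vartheta ,
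\]
which proves~\eqref{eq:lossconj}.

We have $\delta\le\eps(b)+\sum(t_\sigma-s_\sigma)$, and the function $1-e^{-t}$ is increasing and subadditive for $t\ge0$. So $\sum\eta_\sigma\ge\eta-\eps(b)$, and since $0<\eta<1$ this implies $(\sum\eta_\sigma)^2\ge\eta^2-2\eps(b)$. Using~\eqref{eq:lossconj}, the Cauchy--Schwarz inequality and $\Sigma(a)\ge2$, we obtain
\[
S+T-\sum v_\sigma\ \ge\ \eps(a)+\eps(b)+\frac{\eta^2-2\eps(b)}{\Sigma(a)}\ \ge\ \eta^2\Bigl(\eps(a)+\frac1{\Sigma(a)}\Bigr)\ >\ \frac{\eta^2}{a^2}.
\]
Comparison with~\eqref{eq:lossreal} gives $\sum v_\sigma<U$, as required.
\end{proof}

It remains to control $\cE_K$. We begin with its elements of bounded norm.

\begin{lem}\label{l:bounded}
For each $C$, only finitely many dominant $a$ satisfy $\Pi(a)>a$ and $|N(a)|\le C$.
\end{lem}

\begin{proof}
Suppose there are infinitely many, and put $x_\sigma=|\sigma a|$. Since $a^{1-d}\le x_\sigma<a$, we can choose a sequence along which $a\to\infty$ and each $\log x_\sigma/\log a$ converges. Let $I_+,I_0,I_-$ be the sets of $\sigma\ne\id$ for which the limit is positive, zero and negative. Put
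\[
w=a\prod_{\sigma\in I_+}x_\sigma^{-1},\qquad \psi=w-\prod_{\sigma\in I_0}\lambda(x_\sigma).
\]
From $a<\Pi(a)\le a+1/a$ we get $\prod_{I_0}\lambda(x_\sigma)=w\,(1+O(a^{-2\eta}))$ for some $\eta>0$. Hence $w=a^{o(1)}$, the set $I_+$ is not empty, and $\psi=O(a^{-\eta})$.

Each $\lambda(x_\sigma)$ is integral over $\Z[x_\sigma]$. Thus $\psi$ is a root of a monic polynomial whose coefficients are fixed integer polynomials in $w$ and the $x_\sigma$ with $\sigma\in I_0$. These numbers have size $a^{o(1)}$ and height $a^{O(1)}$. They lie in a fixed finitely generated group, because $N(a)$ is bounded. After discarding a maximal vanishing subsum, \eqref{eq:evertse} shows that each coefficient is either zero or of modulus $a^{o(1)}$. So the non-zero roots have modulus $a^{o(1)}$, and $\psi=0$ for large $a$. But $\lambda(x)/x$ is decreasing and greater than $1$, and therefore
\[
\frac{\Pi(a)}a=\prod_{I_+}\frac{\lambda(x_\sigma)}{x_\sigma}\prod_{I_-}\lambda(x_\sigma)>\frac{\lambda(a)}a ,
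\]
contrary to dominance.
\end{proof}

\begin{prop}\label{p:finite}
The set $\cE_K$ is finite. If $d\ge4$, its elements satisfy $|N(a)|\le15$.
\end{prop}

\begin{proof}
Let $a\in\cE_K$ and $k=d-1$. Let $e_1,\dots,e_k$ be the elementary symmetric functions of the numbers $z_\sigma=\lambda(|\sigma a|)^2-1=|\sigma a|\,\lambda(|\sigma a|)$, $\sigma\neq\id$. Then
\[
e_k=\frac{\Pi(a)}a\,|N(a)|>|N(a)|,\qquad F(|\sigma a|)=z_\sigma+5+\frac8{z_\sigma}-\frac1{1+z_\sigma}.
\]
Since $\prod(1+z_\sigma)\le\lambda(a)^2<a^2+2$, condition~\eqref{eq:exc} yields
\begin{equation}\label{eq:sym}
e_1+\dots+e_k-1<a^2\le\Sigma(a)<e_1+5k+8e_{k-1}/e_k .
\end{equation}

Let $k\ge3$ and suppose that $e_k\ge16$. Then~\eqref{eq:sym} gives $15+\sum_{2\le j\le k-2}e_j<5k$, which is false for $k=3$. For $k\ge4$ the inequality of the means gives $e_2\ge\binom k2$, so that $(k-5)(k-6)<0$, which is false as well. Hence $|N(a)|\le15$, and Lemma~\ref{l:bounded} applies.

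Now let $d=3$, and suppose that $a\to\infty$ in $\cE_K$. We pass to subsequences freely. Label the other two embeddings $\sigma,\tau$ so that $x_1=|\sigma a|\ge x_2=|\tau a|$. By~\eqref{eq:sym}, $e_2^2-11e_2<8e_1<8(a^2+1)$, so $x_1x_2<e_2/a=O(1)$. As $\Pi(a)>a$, we get $x_1\asymp a$ and $x_2=O(1/a)$. In particular $\sigma$ and $\tau$ are real, and we may fix the signs of $\sigma a$ and $\tau a$. Put $g=a-x_1>0$. The definition of $\eps(a)$ reads
\[
\int_{a-g}^a\frac{dt}{\sqrt{t^2+4}}=\log\lambda(x_2)+\eps(a),\qquad\text{where } 0\le\eps(a)\le a^{-2}.
\]
It follows that $g=O(1)$ and
\begin{equation}\label{eq:x2}
x_2=\frac{2g}a+\frac{g^2}{a^2}-2\eps(a)+O(a^{-3}),\qquad\text{so}\qquad a\cdot\tau a=\pm2g+O(1/a).
\end{equation}

\emph{Case $\sigma a>0$.} The integer
\[
2\Tr(a^2)-(\Tr a)^2=g^2+(\tau a)^2-2(a+\sigma a)\,\tau a=g^2\mp8g+O(1/a)
\]
is bounded, and we may take it constant. So we may assume that $g=g_0+O(a^{-1/2})$ for a fixed algebraic number $g_0$. Consider the independent forms $\alpha$, $\tau\alpha$, $\alpha-\sigma\alpha-g_0X$ and $X$ in the variable $(\alpha,X)\in\OK\times\Z$. Their product at $(a,1)$ is $O(a^{-1/2})$. By the Subspace Theorem there is $\kappa\in K^*$ such that $\Tr(\kappa a)$ is constant along a subsequence. Dividing by $a$ and taking the limit gives $\kappa+\sigma\kappa=0$. Then $\tau\kappa=\Tr\kappa$ is rational, so $\kappa$ is rational and $\kappa=0$, a contradiction.

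\emph{Case $\sigma a<0$.} The integer $t=\Tr a=g+\tau a$ is bounded, and we may take it constant. If $t=0$, then $x_2=O(a^{-2})$ by~\eqref{eq:x2}, so $N(a)$ is bounded, contrary to Lemma~\ref{l:bounded}. Otherwise $x_2\sim2t/a$. Then $\Sigma(a)=a^2+O(a)$, and~\eqref{eq:exc} gives $\eps(a)=O(a^{-3})$. By~\eqref{eq:x2},
\[
|N(a)|=a(a-g)x_2=2ag-g^2+O(1/a)=2ta\mp4t-t^2+O(1/a).
\]
Thus $2ta-n=O(1/a)$ for an integer $n$ depending on $a$. The independent forms $\alpha$, $\tau\alpha$, $\Tr\alpha$ and $2t\alpha-X$ have product $O(1/a)$ at $(a,n)$. Hence $\Tr(\kappa a)=cn$ along a subsequence, for a fixed non-zero pair $(\kappa,c)\in K\times\Q$. Dividing by $a$ gives $\kappa-\sigma\kappa=2tc$ in the limit. Two conjugate numbers cannot differ by a non-zero rational, so $c=0$ and $\kappa=\sigma\kappa$. As $K$ is cubic, $\kappa\in\Q$. Then $\kappa t=\Tr(\kappa a)=0$, so $\kappa=0$, again a contradiction.
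\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The set $\cE_K$ is finite by Proposition~\ref{p:finite}. For dominant $a$ we have $\Pi(a)/a\le\lambda(1)=\varphi$, and $2^d\varphi^2<3^d$. So Lemma~\ref{l:height} gives
\begin{equation}\label{eq:final}
1\le H(\xi_{n+1})^{2d}\le3^dH(\xi)^{2d}\prod_{i<n}\Theta(a_i,a_{i+1}).
\end{equation}
By Proposition~\ref{p:pair} no factor of the product exceeds $1$. This proves the height bound. Hence the $\xi_n$, and with them the $a_n=\xi_n-1/\xi_{n+1}$, take finitely many values. The factors with $a_i\ne a_{i+1}$ are then bounded by a constant less than $1$, and~\eqref{eq:final} allows only finitely many of them. Thus $a_n$ is eventually equal to a constant $a$.

The tail $u=[a,a,\dots]=\lambda(a)$ lies in $K$, and it is a unit because $u^2-au=1$. For $\sigma\neq\id$ and $v=\sigma u$ we have
\[
\lambda(|\sigma a|)=\lambda(|v-v^{-1}|)\ge\max(|v|,|v|^{-1})\ge|v|^{-1},
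\]
with equality throughout exactly when $v$ is real and $|v|<1$; note that $v\ne\pm1$. The product of these inequalities is $\Pi(a)\ge u=\lambda(a)$. So $a$ is dominant if and only if all $\sigma u$ with $\sigma\ne\id$ lie in $(-1,1)$. This gives the description of the tail, and the same computation proves the converse.

Finally, suppose that $a_i\ne a_{i+1}$ and $\xi_i=\xi_j$ with $j>i$. Then $\xi_i=[\overline{a_i,\dots,a_{j-1}}]$. This expansion is constant by what we have just proved, so $j=i+1$. Hence no value of $\xi_n$ occurs at more than two indices with $a_n\ne a_{n+1}$.
\end{proof}

\begin{remark}
We count changes because the length of the preperiod cannot be bounded in terms of $\xi$ alone, even for $d=2$. Indeed $\varphi^3=[4,\dots,4,2+\varphi,1,1,1,\dots]$ with any number of initial terms $4$.
\end{remark}

We close the section by showing that there is no room in condition~\eqref{eq:dom}.

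\begin{prop}\label{p:sharp}
\begin{enumerate}[(i)]
\item Suppose that $K$ has unit rank at least $2$, and let $\eta>0$. Some element of $K$ has an aperiodic expansion with $a_n\in\OK$ and $\Pi(a_n)\le(1+\eta)a_n$ for all $n$, and $\inf a_n$ can be taken as large as we wish.
\item Some element of $\Q(\sqrt{17})$ has an aperiodic expansion whose partial quotients are integers of this field with $a_n\ge1$ and $|a_n'|\le a_n+1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Dirichlet's theorem there is a unit $v>1$ with $|\sigma v|<1$ for all $\sigma\ne\id$. The positive units are dense in $(0,\infty)$, so there is a unit $e$ with $1<e<1+\eta$. Take an aperiodic sequence $\xi_n\in\{v^k,ev^k\}$ and put $a_n=\xi_n-1/\xi_{n+1}$. As $k\to\infty$ we have $a_n\sim\xi_n$ and $\Pi(a_n)\sim\prod_{\sigma\ne\id}|\sigma\xi_{n+1}|^{-1}=\xi_{n+1}$, uniformly in $n$. For large $k$, the continued fraction $[a_0,a_1,\dots]$ has complete quotients $\xi_n$ and is as required.

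(ii) For $x=\frac14(3+\sqrt{17})$ and $\gamma=\frac12(\sqrt{17}-1)$ we have $x=[1,1,3,x]=[\gamma,4,x]$. Thus every infinite concatenation of the blocks $(1,1,3)$ and $(\gamma,4)$ has value $x$.
\end{proof}

\section{$\beta$-Continued Fractions and a Cubic Base}

\subsection{Definitions}
Fix an algebraic integer $\beta>1$. Each $x\ge0$ has a unique greedy expansion $x=\sum_{i\le k}x_i\beta^i$, with integer digits $x_i\geq0$ satisfying $\sum_{i\le j}x_i\beta^i<\beta^{j+1}$ for all $j$. The numbers $\pm x$ for which no negative power occurs are the $\beta$-integers. Let $\floor{x}_\beta$ be the largest $\beta$-integer not exceeding $x$; for $x\ge0$ it equals $\sum_{i\ge0}x_i\beta^i$. The $\beta$-continued fraction of $\xi=\xi_0$ is defined by
\[
a_n=\floor{\xi_n}_\beta,\qquad \xi_{n+1}=\frac1{\xi_n-a_n},
\]
and it stops if $\xi_n=a_n$. Consecutive $\beta$-integers are at most $1$ apart, so $\xi_n>1$ for $n\ge1$. We refer to~\cite[Sections 4 and 5]{MVV} for background.

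The next obstruction is of a familiar kind; compare~\cite{CMT} for $\mathfrak P$-adic expansions.

\begin{lem}\label{l:pid}
If $\beta$ has \CFF{}, then $\Z[\beta]$ is a principal ideal domain. In particular it is the ring of integers of $\Q(\beta)$.
\end{lem}

\begin{proof}
Let $x,y\in\Z[\beta]$ with $y\ne0$, and let $p/q$ be the last convergent of $x/y$. The determinant identity for convergents shows that $p$ and $q$ generate the unit ideal of $\Z[\beta]$. So the ideal $(x,y)$ is generated by $y/q$. Since $\Z[\beta]$ is noetherian, all its ideals are principal.
\end{proof}

\subsection{The smallest Pisot number}
In degree three the partial quotient $1$ is not dominant. For the following base, however, small partial quotients must be followed by larger ones, and this is enough for Lemma~\ref{l:height}.

\begin{thm}\label{t:plastic}
The real root $\beta=1.3247\ldots$ of $X^3-X-1$ has property \CFF{}.
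\end{thm}

\begin{proof}
We have $\beta^5=\beta^4+1=4.0795\ldots$, so a positive $\beta$-integer is a sum of powers of $\beta$ whose exponents differ by at least $5$. Let $a=a_n$ and $b=a_{n+1}$, with $n\geq1$, be consecutive partial quotients of a real number. If $\beta^j$ is the lowest power in $a$, the greedy condition gives $\xi_n-a<\beta^{j+1}-\beta^j=\beta^{j-4}$. Hence
\begin{equation}\label{eq:adm}
b\ge\beta^{4-j}.
\end{equation}

Let $\sigma$ be a complex embedding of $\Q(\beta)$, so that $|\sigma\beta|=\beta^{-1/2}$. Every $\beta$-integer $x>0$ satisfies $|\sigma x|<(1-\beta^{-5/2})^{-1}<2$. Put $\ell(x)=\lambda(|\sigma x|)$; then $\Pi(x)=\ell(x)^2<6$. Let $w(x)=1$ if $x$ is a power of $\beta$, and $w(x)=\varphi/\ell(x)$ otherwise. In both cases $\ell(x)w(x)\le\varphi$. We compare
\[
L=\ell(a)\ell(b)\frac{w(b)}{w(a)}\qquad\text{with}\qquad \lambda(\sqrt{ab}).
\]
\begin{itemize}
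\item Let $a=\beta^j$ and $b=\beta^k$, so that $j+k\ge4$. The function $t\mapsto\log\lambda(\beta^{-t/2})$ is convex and decreasing. Hence $L\le\lambda(1)\lambda(\beta^{-2})=\varphi\beta<2.15$, while $\lambda(\sqrt{ab})\ge\lambda(\beta^2)>2.2$.
\item Let $a$ be a power of $\beta$ and $b$ not. Then $L\le\varphi^2<2.62$, while $ab\ge1+\beta^5$ gives $\lambda(\sqrt{ab})>2.63$.
\item Let $a$ be a sum of two powers. Then $|\sigma a|<3/2$ and $L\le\ell(a)^2<4$. By~\eqref{eq:adm}, $ab\ge\beta^4(1+\beta^5)>15.6$, so $\lambda(\sqrt{ab})>4.1$.
\item Let $a$ be a sum of three or more powers. Then $L\le\ell(a)^2<6$. By~\eqref{eq:adm}, $ab\ge\beta^{14}>49$, so $\lambda(\sqrt{ab})>7$.
\end{itemize}
By~\eqref{eq:theta}, there is a constant $c<1$ such that $\Theta(a,b)\le c\,w(a)^2/w(b)^2$ in all cases. The function $w$ is bounded above and away from zero, so along an infinite expansion the products $\prod_{1\le i<n}\Theta(a_i,a_{i+1})$ tend to $0$. If the value $\xi$ were in $\Q(\beta)$, Lemma~\ref{l:height} applied to $\xi_1$ would give $H(\xi_n)\to0$, which is impossible.
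\end{proof}

\section{Quadratic Bases without Mercat's Conjecture}

\begin{thm}\label{t:quad}
Let $\beta>1$ be a quadratic integer with property \CFF{}. Then $\beta$ is one of the four numbers~\eqref{eq:four}, or else
\begin{enumerate}[(a)]
\item $\beta$ is one of $\frac12(\sqrt{17}-1)$, $\sqrt7-1$, $\sqrt{11}-1$; or
\item $\beta=\frac12(1+\sqrt D)$, where $D=n^2\pm8>127$ is squarefree, $n$ is odd, and $\Q(\sqrt D)$ has class number one.
\end{enumerate}
\end{thm}

We have not been able to decide the numbers in (a) and (b). None of them is a Pisot number or a square root, and the numbers~\eqref{eq:four} do have \CFF{} by~\cite[Theorem 6.5]{MVV}. This gives the following.

\begin{coro}\label{c:pisot}
The quadratic Pisot numbers with property \CFF{} are exactly $\varphi$ and $1+\sqrt2$. No irrational square root of a positive integer has \CFF{}.
\end{coro}

From now on $K=\Q(\sqrt D)$ with $D$ squarefree, and $\Delta$ is the discriminant of $K$.

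\subsection{Perron numbers and square roots}
If all complete quotients of the regular continued fraction of an irrational $\xi>1$ are less than $\beta$, then this is also its $\beta$-continued fraction. So one such $\xi\in\Q(\beta)$ disproves \CFF{}. To find it we use a folding construction due to Mercat~\cite[Theorem 1.12 and Section 3]{Mer}, whose short proof we recall. The additional step is to apply it to a piece of the principal cycle of $K$ which omits the largest partial quotient.

Let $c_1,\dots,c_r$ be positive integers with $c_1,c_r\ge2$, and $c_1\ge3$ if $r=1$. A \emph{$k$-fold} replaces a pair $(c,c)$ by $(c+1,c-1)$ if $k=1$, and by $(c,k-1,1,c-1)$ if $k\ge2$. In the cyclic word $(c_1,\dots,c_r,c_r,\dots,c_1)$, apply a $k$-fold to $(c_r,c_r)$, and an $l$-fold or its mirror image to $(c_1,c_1)$. If $r=1$, the increments from the two folds are added. We obtain two cyclic words of positive integers, both of even length.

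\begin{lem}\label{l:fold}
Let $x=\cK(c_1,\dots,c_r)$. If an irrational unit of $K$ of norm $1$ has trace $klx^2+2$ or $klx^2-2$, then one of these two words is the period of an element of $K$.
\end{lem}

\begin{proof}
Put $G=E(c_1)\cdots E(c_r)$, $P=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. A $k$-fold replaces $E(c)E(c)$ by $E(c)(kP+J)E(c)$, and its mirror image has $-J$ in place of $J$. Since $GJG^{\mathsf T}=(\det G)J$, the matrices of the two words have traces
\[
\operatorname{tr}\bigl(G(kP+J)G^{\mathsf T}(lP\pm J)\bigr)=klx^2\mp2\det G .
\]
They have determinant $1$. So one of them has the given unit as an eigenvalue, and its fixed points lie in $K$.
\end{proof}

An entry $1$ at either end of a word can be removed and added to its neighbour without changing the continuant. We call this \emph{absorbing} it.

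\begin{prop}\label{p:regular}
Let $D\ge127$, let $K$ have class number one, and let $\beta=\frac12(T+\sqrt\Delta)\in\OK$. Then $\beta$ does not have \CFF{} in any of the following cases:
\begin{enumerate}[(i)]
\item $\Delta=4D$ and $T\ge0$;
\item $\Delta=D$, and either $T\ge3$, or $T=1$ and $D$ is not of the form $n^2\pm8$;
\item $\Delta=D=n^2+4$ and $T=-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $m=\lfloor\sqrt D\rfloor\ge11$ and $\sqrt D=[m,a_1,a_2,\dots]$, with complete quotients $(P_i+\sqrt D)/Q_i$. The prime ideal above $2$ is principal, so $x^2-Dy^2=\pm2$ is solvable. As $2<\sqrt D$, we have $Q_h=2$ for some $h$. Take the least such $h$. For $0<i<h$ we then have $Q_i\ge3$ and $a_i\le2m/3$, and $P_h\in\{m-1,m\}$. The convergent $x/y=[m,a_1,\dots,a_{h-1}]$ satisfies
\[
x^2-Dy^2=\pm2,\qquad x=P_hy+2y_-,
\]
where $y_-$ is the preceding denominator. The unit $\frac12(x+y\sqrt D)^2$ has norm $1$ and trace $2x^2\mp2$. According to the parity of $P_h$,
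\[
\frac x2=\cK\Bigl(a_1,\dots,a_{h-1},\frac{P_h}2\Bigr)\qquad\text{or}\qquad x=\cK\Bigl(a_1,\dots,a_{h-1},\frac{P_h-1}2,2\Bigr).
\]
Absorb an initial $1$ if there is one, and apply Lemma~\ref{l:fold} with $(k,l)=(4,2)$ or $(1,2)$ respectively. The resulting period has entries at most $2m/3+2\le m-1$, so its complete quotients are less than $m<\beta$.

(ii) and (iii). Let $\omega=\frac12(1+\sqrt D)$ and $m=\floor\omega\ge6$. Let $n$ be the odd integer nearest to $\sqrt D$, and put $A=|D-n^2|/4$.

Suppose first that $A=1$, so that $n\ge13$. The square of the unit $\frac12(n+\sqrt D)$ has trace $n^2\pm2$. With $j=\floor{n/4}$ we have $n=\cK(4,j)$ or $n=\cK(3,1,j)$. Lemma~\ref{l:fold} with $k=l=1$ gives a period with entries at most $\max(5,j+1)\le(n-3)/2$. This suffices, because $\beta>(n-1)/2$ in both (ii) and (iii).

Now let $A\ge2$, so that we are in case (ii) and $\beta\ge\omega$. It is classical that $\omega=[m,\overline{a_1,\dots,a_{s-1},2m-1}]$, where $s$ is the minimal period and $a_i=a_{s-i}$. For $0<i<s$ the complete quotients are $(B_i+\sqrt D)/(2A_i)$ with $A_i\ge2$ and $B_i<\sqrt D$ odd. Since $\sqrt D<2m+1$, this gives $a_i\le m-1$. If $p/q=[m,a_1,\dots,a_{s-1}]$, then $p-q\omega'$ is a unit of trace
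\[
x=2p-q=\cK(2,m-1,a_1,\dots,a_{s-1}),
\]
and its square has trace $x^2\pm2$. The case $s=1$, and the case $s=2$ with $a_1=1$, both give $A=1$ and so do not occur. After absorbing a final $1$, the last entry of this word is therefore $c=a_1$ if $a_1\ge2$, and $c=a_2+1$ if $a_1=1$. In either case $c$ is the integer part of the reciprocal of the distance from $\omega$ to $\Z$, so
\[
c\le\frac2{|\sqrt D-n|}=\frac{\sqrt D+n}{2A}<\frac{2m+1}A .
\]
Apply Lemma~\ref{l:fold} with $k=l=1$. All entries of the period are at most $m-1$, except possibly one entry $c+1$, which is followed by $c-1$.

If $A\ge3$, then $c\le2m/3\le m-2$ and we are done. If $A=2$, then $T\ge3$, so $\beta\ge\omega+1$, and only the value $c=m$ needs attention. It forces $a_1=1$, that is $\omega>m+\frac12$. The complete quotient beginning with $c+1$ is then less than $m+1+\frac1{m-1}<\beta$.
\end{proof}

\subsection{Large bases with negative trace}
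Let $\beta>1$ be an irrational root of $X^2+bX-c$ with $b\in\{1,2,3\}$, so that $\beta'=-\beta-b$. Put $m=\floor\beta$ and $\theta=\beta-m$. We show that on a suitable set of numbers, subtracting an irrational $\beta$-integer acts as a reflection $\xi\mapsto k-\xi$ with $k\in\Z$, and so preserves the discriminant.

\begin{prop}\label{p:reflect}
Suppose that $\beta>4$ and $2\beta+b=\sqrt\Delta$. If $b=1$, suppose also that $\Delta\ne(2m+1)^2+4$. Then the $\beta$-continued fraction of $\beta+m+b$ is infinite.
\end{prop}

\begin{proof}
Consider the numbers $\xi=(B+\sqrt\Delta)/(2A)$ with integers $A\ne0$ and $B$ such that $4A$ divides $\Delta-B^2$. They are permuted by $\xi\mapsto\xi+1$, $\xi\mapsto-\xi$ and $\xi\mapsto1/\xi$, and they satisfy $\xi-\xi'=(2\beta+b)/A$. Let $\mathcal S$ be the set of those with $\xi>1$ and $-2<\xi'<\frac14$. It contains $\xi_0=\beta+m+b$, whose conjugate is $-\theta$. Note that the non-negative $\beta$-integers below $3\beta$ are the numbers $j\beta+i$ with $0\le j\le2$ and $0\le i\le m$.

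Let $\xi\in\mathcal S$, with $\xi\ne\beta+m$ if $b=1$, and put $a=\floor\xi_\beta$. We claim that $\xi\ne a$ and $1/(\xi-a)\in\mathcal S$.

If $\xi<\beta$, then $a$ is a positive rational integer and $1/(\xi'-a)\in(-\frac43,0)$, which proves the claim. Let $\xi\ge\beta$. Since $\frac13(2\beta+b)+\frac14<\beta$, we have $A\in\{1,2\}$. If $A=2$, then $\xi<2\beta$, and both $a$ and $2\xi$ lie in $\beta+\Z$. If $A=1$, then $\xi\in\beta+\Z$ and $2\beta+b-2<\xi<3\beta$. By our exclusion $\xi>2\beta$, so both $a$ and $2\xi$ lie in $2\beta+\Z$. In either case $k=2\xi-a$ is a rational integer and
\[
\xi-a=k-\xi\ne0 .
\]
As $k>\xi>4$, we have $1/(k-\xi')\in(0,\frac14)$, and the claim follows. We call such a step a reflection.

It remains to show that for $b=1$ the expansion of $\xi_0$ never reaches $\beta+m$. Suppose it first does so at $\xi_n$. Since $\xi_n'=-1-\theta<-1$, the above description of the steps forces $a_{n-1}=1$ and $\xi_{n-1}'>0$. Hence $n\ge2$ and $\xi_{n-1}$ was produced by a reflection. Solving for $\xi_{n-2}$ gives
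\[
\xi_{n-2}=k-1+\frac1{\beta+m+1},\qquad \xi'_{n-2}=k-1-\frac1\theta .
\]
So the integer $A\in\{1,2\}$ attached to $\xi_{n-2}$ equals $\theta(\beta+m+1)=\frac14(\Delta-(2m+1)^2)$. The value $A=1$ is excluded by hypothesis. If $A=2$, then $\theta<\frac12$, and $\xi_{n-2}=k-1+\theta/2\ge\beta$ gives $k-1\ge m+1$. But then
\[
\xi'_{n-2}\ge m+1-\frac{\beta+m+1}2=\frac{1-\theta}2>\frac14 ,
\]
contrary to $\xi_{n-2}\in\mathcal S$.
\end{proof}

\subsection{Small bases with negative trace}
We keep the notation $b,c,m,\theta$. For $b\ge4$, property \CFF{} is disproved in~\cite[Theorem 6.14]{MVV} by following the conjugates of the complete quotients. The idea reaches smaller $b$ if one also uses the restrictions on consecutive partial quotients.

\begin{prop}\label{p:small}
Property \CFF{} fails if $(b,c)$ is $(1,3)$ or $(2,5)$, and if $b=3$, $c\le16$, $c\ne9$.
\end{prop}

\begin{proof}
Let $\xi>1$ have a finite expansion $[a_0,\dots,a_n]$ and put $y_i=\xi_i'$. Then $y_n=a_n'$ and $y_i=a_i'+1/y_{i+1}$. We show that $|y_0|\ge\frac12$. This suffices, since $K$ contains numbers $\xi>1$ with $|\xi'|<\frac12$. Write $s=|\beta'|=\beta+b$.

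In the first two cases $\beta<\varphi$ and $\beta^2(\beta-1)<1$. So the positive $\beta$-integers begin $1,\beta,\beta^2$, no two adjacent digits are non-zero, and a partial quotient following $1$ is at least $\beta^2$. Moreover $s\ge\frac12(1+\sqrt{13})>2.3$. A $\beta$-integer $a$ with leading power $\beta^k$, $k\ge2$, satisfies
\[
|a'|\ge s^k-s^{k-3}-s^{k-5}-\dots\ge s^2\Bigl(1-\frac1{s(s^2-1)}\Bigr)>4.7 .
\]
Descending induction now gives $|y_i|\ge\frac23$ for all $i$. Indeed, if $a_i\ne1$, then $|y_i|\ge2.3-1.5$. If $a_i=1$ and $i<n$, then $|y_i|\ge1-1/(4.7-1.5)$.

Now let $b=3$. A positive $\beta$-integer with leading power $\beta^k$, $k\ge2$, has
\[
|a'|\ge s^{k-1}\Bigl(s-\frac m{1-s^{-2}}\Bigr)>8 .
\]
So every positive $\beta$-integer satisfies $a'\ge2$ or $a'\le-4-\theta$, except for $a=1$ and possibly $a=\beta+m$. The latter has conjugate $-3-\theta$, and it occurs only if $\beta>\varphi$. Our hypothesis on $c$ gives $(1-\theta)(\beta+m+4)=(m+1)(m+4)-c\ge2$, whence
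\begin{equation}\label{eq:th}
\frac\theta{1-\theta}\le\frac{\beta+m+2}2<\beta+m .
\end{equation}

We prove by descending induction that $y_i\notin(-2,\frac12)$. This is clear for $i=n$. For $i<n$ we have $-\frac12\le1/y_{i+1}\le2$, which settles every case except $a_i=\beta+m$. In that case we need $1/y_{i+1}\le1+\theta$.

If $a_{i+1}\ne1$, then $y_{i+1}\ge\frac32$ or $y_{i+1}<0$, and we are done. Let $a_{i+1}=1$. The $\beta$-integer following $\beta+m$ is $\min(2\beta,\beta^2)$, so $\xi_{i+1}>1/\theta$. Thus $i+2\le n$ and $\xi_{i+2}<\theta/(1-\theta)$. If $y_{i+2}>0$, then $y_{i+1}>1$ and we are done again. Otherwise $a_{i+2}'<0$, so $\beta\le a_{i+2}<\beta+m$ by~\eqref{eq:th}, and hence $y_{i+2}\le-2-\theta$. Also $\theta/(1-\theta)>\beta>\varphi$, which gives $1+\theta>1/\theta$. Therefore $y_{i+2}<-1-1/\theta$ and $y_{i+1}>1/(1+\theta)$, as needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quad}]
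Let $\beta$ have \CFF{} and put $T=\beta+\beta'$. By~\cite[Theorems 6.10 and 6.14]{MVV}, the property fails if $\beta'>\beta$ or $T\le-4$. Together with Lemma~\ref{l:pid}, this shows that $\beta=\frac12(T+\sqrt\Delta)$ with $T\ge-3$, and that $K=\Q(\beta)$ has class number one.

Suppose that $\beta>3$. Mercat verified by computer that every $\Q(\sqrt D)$ with $D<127$ contains a periodic continued fraction with partial quotients $1$ and $2$~\cite[Remarque 1.7]{Mer}. Hence $D\ge127$ and $\beta>4$. Propositions~\ref{p:regular} and~\ref{p:reflect} then leave only case (b).

Suppose that $\beta<3$. If $T\ge0$, the unconditional parts of~\cite[Corollary 6.7 and proof of Theorem 6.9]{MVV} show that $\beta$ is one of the numbers~\eqref{eq:four}. If $T=-b<0$, the periodic expansions reported in~\cite[Table 2]{MVV} leave the twenty irrational roots of $X^2+bX-c$ with
\[
b=1,\ 3\le c\le4;\qquad b=2,\ 4\le c\le11;\qquad b=3,\ 5\le c\le16 .
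\]
Lemma~\ref{l:pid} excludes $(b,c)=(2,4),(2,7),(2,11),(3,9)$, where $\Z[\beta]$ is not the maximal order. It also excludes $(2,9)$, since $\Z[\sqrt{10}]$ has class number $2$. After Proposition~\ref{p:small} only $(1,4)$, $(2,6)$ and $(2,10)$ remain, and these are the numbers in (a).
\end{proof}

\end{document}
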